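# Travelling fronts for arbitrary Lévy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin and Coville constructed bistable fronts for $U_t=LU+f(U)$ when $L$ is a pure jump operator with a symmetric, atomless Lévy measure and $f$ is unbalanced. They left the nonsymmetric case open. We prove existence for every Lévy operator and every Lipschitz bistable $f$, together with uniqueness and regularity results. We also give a necessary and sufficient condition for ignition fronts, valid for every Lévy operator, and a sharp criterion for monostable fronts.

## 1. Introduction

### Setting

Let $\sigma\ge0$ and $b\in\mathbb R$, and let $\mu$ be a measure on $\mathbb R\setminus\{0\}$ with $\int\min(1,z^2)\,d\mu<\infty$. Set
$$Lu=\tfrac{\sigma^2}2u''+bu'+\int\big[u(\cdot+z)-u-zu'\mathbf 1_{|z|\le1}\big]\,d\mu(z).$$
We call $L$ *symmetric* if $b=0$ and $\mu$ is even. If also $\sigma=0$, then $L$ is the operator $\mathcal D_\mu u=\mathrm{P.V.}\int[u(\cdot+z)-u]\,d\mu$ of [BC].

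Throughout, $f:[0,1]\to\mathbb R$ is Lipschitz and $f(0)=f(1)=0$. It is

- *bistable* if $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$, for some $\theta\in(0,1)$;
- of *ignition* type if $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$, for some $\theta\in(0,1)$;
- *monostable* if $f>0$ on $(0,1)$.

For uniqueness we use the condition

**(U)** $f$ is nonincreasing on $[0,\delta]$ and on $[1-\delta,1]$ for some $\delta\in(0,\frac12)$.

A *front* is a pair $(c,u)$, with $u:\mathbb R\to[0,1]$ nonincreasing and right-continuous, such that
$$Lu+cu'+f(u)=0,\qquad u(-\infty)=1,\quad u(+\infty)=0.\tag{TW}$$
The equation is understood in distributions. This makes sense because the adjoint of $L$ maps $C_c^\infty$ into $L^1$.

A speed $c$ is *exceptional* if $\sigma=0$, $\mu$ is finite and $b+c=\int_{|z|\le1}z\,d\mu$. Otherwise it is *regular*. At most one speed is exceptional, and **every speed is regular if $\mu$ is infinite or $\sigma>0$**.

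### Previous results

*Bistable case.* Fronts were known for finite measures [BFRW, Ch, Y1], the fractional Laplacian [GZ], and Riesz–Feller operators of order greater than one [AK]. For balanced $f$ they were known for even densities with a first moment at infinity [AB]. The abstract theories [Y1, FZ] require a counter-propagation condition, to be checked for each equation.

The most general result I know for infinite measures is [BC, Theorem 1.1]. It assumes that $L=\mathcal D_\mu$ with $\mu$ even and atomless, and that $f\in C^1$ has $f'(0),f'(1)<0<f'(\theta)$ and $\int_0^1f>0$. It gives a front with a unique speed. If $\mu$ is infinite, then $c>0$, and the profile is unique up to translation and $C^{1,\alpha}_{\rm loc}$ for $\alpha<\frac12$. The authors call existence for nonsymmetric infinite measures "largely an open question".

*Ignition case.* Existence was known under a first moment condition [BC, Theorem 1.2, and references there]. For $-(-\Delta)^s$, fronts exist exactly when $s>\frac12$ [MRS, GH].

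*Monostable case.* Sharp thresholds were known for three families:

- $f'(0)>0$ [Y2];
- $f(s)\sim s^\beta$ with algebraic kernels [GH, AC];
- logarithmically degenerate $f$ with subexponential kernels [BCZ].

The general result [BC, Theorem 1.3] assumes that a supersolution is given.

### New results

**Theorem 1 (bistable fronts).** Let $L$ be any Lévy operator and let $f$ be bistable.

(a) A front $(c,u)$ exists.

(b) Under (U), all fronts have the same speed.

(c) If $c$ is regular, $u$ is continuous and strictly decreasing.

(d) Let $c$ be regular and assume (U). Then every monotone or continuous $[0,1]$-valued solution of (TW), with any speed, is a translate of $u$. Moreover there is no pinning: if $\tilde f\le f$ and $\tilde f\not\equiv f$, every front for $\tilde f$ has speed $\tilde c<c$. The same holds with both inequalities reversed.

(e) If $L$ is symmetric and $c$ is regular, then $\operatorname{sign}c=\operatorname{sign}\int_0^1f$, including the value $0$.

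**Theorem 2 (regularity).** In (a) and (b), let $(c,u)$ be a front for any Lipschitz $f$.

(a) Suppose that $\sigma>0$, or that the absolutely continuous part of $\mu$ is infinite, or that $L$ is symmetric and $c\ne0$. Then $u\in C^1_b$. If $f\in C^{1,1}$, then $u\in C_b^2$.

(b) If $L$ is symmetric and $c\neq0$, then $u'\in W^{1,p}(\mathbb R)$ for all $1<p<\infty$. Hence $u\in C^{1,\alpha}(\mathbb R)$ for every $\alpha<1$. For $L=\mathcal D_\mu$, the principal value converges uniformly and (TW) holds at every point.

(c) There are an even infinite measure $\mu$ and a Lipschitz bistable $f$ satisfying (U) whose unique front is continuous but has $u'=0$ almost everywhere.

These theorems contain [BC, Theorem 1.1]. They remove its assumptions of symmetry, absence of atoms, imbalance and nondegeneracy, and they raise its Hölder range from $\alpha<\frac12$ to $\alpha<1$. Part (c) shows that continuity cannot in general be improved to absolute continuity.

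Next, define
$$J=\int_{z<-1}\frac{|z|}{1+\int_1^{|z|}\mu((t,\infty))\,dt}\,d\mu(z).$$

**Theorem 3 (ignition fronts).** Let $L$ be any Lévy operator and let $f$ be of ignition type. A front exists if and only if $J<\infty$. Parts (b)–(e) of Theorem 1 remain true.

For even $\mu$, the condition is $\int_{|z|>1}|z|\,d\mu<\infty$, so the hypothesis of [BC, Theorem 1.2] is necessary. Without symmetry, no first moment is needed. If $\mu$ has density comparable to $|z|^{-1-\alpha_\pm}$ near $\pm\infty$, a front exists exactly when $\alpha_->\min(1,\alpha_+)$.

For monostable $f$, let $y$ solve $y'=-f(y)$ with $y(0)=\frac12$, and put $T(x)=\int_x^\infty\mu((-\infty,-t))\,dt$. Consider the conditions

**(H)** for some $A\geq 1$, $\ f(s)/s\le A\,f(t)/t$ whenever $0<s\le t\le\frac12$;

**(C)** for some $C>0$, $\ T(x)\le C\,y(x/C)$ for all $x\ge1$.

**Theorem 4 (monostable fronts).** Let $L$ be any Lévy operator and let $f$ be monostable.

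(a) The set of front speeds is empty or equals $[c^*,\infty)$ with $c^*\in\mathbb R$.

(b) Under (H), condition (C) implies that fronts exist.

(c) Under (H), condition (C) is also necessary if $\mu$ is even or $\int_{z>1}z\,d\mu<\infty$.

No regularity of the tail of $\mu$ is assumed. The first three rows below recover the known thresholds.

| $f(s)$ near $0$, up to constants | Condition (C) |
|---|---|
| $s$ | $T(x)=O(e^{-\varepsilon x})$ for some $\varepsilon>0$ |
| $s\,(\log\frac1s)^{-\gamma}$, $\gamma>0$ | $T(x)=O(\exp(-\varepsilon x^{1/(1+\gamma)}))$ for some $\varepsilon>0$ |
| $s^\beta$, $\beta>1$ | $T(x)=O(x^{-1/(\beta-1)})$ |
| $e^{-1/s}$ | $T(x)=O(1/\log x)$ |

*Method.* Instead of truncating $\mu$, we invert the linear part, a standard device, and read the resulting kernel as the step law of a random walk. Taking limits at two different levels follows [Y1, FZ], with Lemma 6 replacing counter-propagation. We also use the sliding method of Berestycki and Nirenberg, and a recursion in the style of Weinberger and [Y2].

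## 2. Reduction to a random walk

Fix $\lambda>\operatorname{Lip}f$ and set $g(s)=s+f(s)/\lambda$. This is an increasing bijection of $[0,1]$ with $\operatorname{Lip}g\le2$. Let $X$ be the Lévy process generated by $L$, and let $\tau$ be an independent exponential time of rate $\lambda$. Put
$$Z_c=X_\tau+c\tau,\qquad K_cv(x)=\mathbb E\,v(x+Z_c),\qquad Q_cv=K_c(g(v)).$$
Let $S_n^c$ be the value of $X_t+ct$ at the $n$-th point of an independent Poisson process of rate $\lambda$. This is a random walk with steps distributed as $Z_c$.

For smooth $w$ with bounded derivatives of all orders $\ge 0$, Dynkin's formula gives
$$K_c(\lambda-L-c\partial_x)w=(\lambda-L-c\partial_x)K_cw=\lambda w.\tag{1}$$
These operators commute with mollification. So a Borel function $u:\mathbb R\to[0,1]$ solves the equation in (TW) if and only if
$$u=Q_cu\tag{2}$$
almost everywhere. If $u$ is right-continuous, or left-continuous, then so is $Q_cu$, and (2) holds everywhere.

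Let $\mathcal M$ be the set of nonincreasing right-continuous maps $\mathbb R\to[0,1]$, with the $L^1_{\rm loc}$ topology. It is convex, and compact by Helly's theorem. Convergence in $\mathcal M$ is pointwise convergence at continuity points of the limit.

The map $(c,u)\mapsto Q_cu$ from $\mathbb R\times\mathcal M$ to $\mathcal M$ is nondecreasing in $u$ and nonincreasing in $c$. By dominated convergence it is continuous, and $Q_cu(\pm\infty)=g(u(\pm\infty))$. In particular, the limits at $\pm\infty$ of a solution of (2) in $\mathcal M$ are zeros of $f$.

We say that $u\in\mathcal M$ *crosses $a$ at $x$* if $u(x-)\ge a\ge u(x)$. The set $\mathcal M_a$ of functions crossing $a$ at $0$ is compact and convex. We also write
$$h(x)=\frac1{1+e^x},\qquad \ell=-h'=h(1-h),\qquad \Delta_zu=u(\cdot+z)+u(\cdot-z)-2u.$$
Note that $|\ell'|\le\ell$.

**Lemma 5.** Let $u\in\mathcal M$ cross $a$ at some point, and let $\varepsilon\ge0$.

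(i) If $u\le Q_cu+\varepsilon$, then $\mathbb P(Z_c\le0)\ge a-g(a)-\varepsilon$.

(ii) If $u\ge Q_cu-\varepsilon$, then $\mathbb P(Z_c\ge0)\ge g(a)-a-\varepsilon$.

*Proof.* Translate so that $u\in\mathcal M_a$. In case (i), for $x<0$ we have $a\le u(x)\le g(a)+\mathbb P(x+Z_c<0)+\varepsilon$. Let $x\uparrow0$. In case (ii), $a\ge u(0)\ge g(a)-\mathbb P(Z_c\ge0)-\varepsilon$. ∎

The probability in (i) tends to $0$ as $c\to+\infty$, and the one in (ii) tends to $0$ as $c\to-\infty$. The lemma therefore bounds speeds.

**Lemma 6.** Suppose that $Z_c\not\equiv0$ and that $u\in\mathcal M$ is not constant. If $u\ge K_cu$, then $S^c_n\to+\infty$ a.s. If $u\le K_cu$, then $S_n^c\to-\infty$ a.s.

*Proof.* A nonzero random walk either tends to $+\infty$ a.s. or has $\liminf=-\infty$ a.s. [F, XII.2]. Suppose that $u\ge K_cu$ and that the second alternative holds. Stop the bounded supermartingale $u(x+S_n^c)$ when $x+S_n^c$ first falls below $x'$. This gives $u(x)\ge u(x')$ for all $x,x'$, so $u$ is constant, a contradiction. The other case is symmetric. ∎

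If $Z_c\equiv0$, then $\mathbf 1_{x<0}$ solves (2), so a front exists trivially.

## 3. Proof of Theorem 1(a)

Fix $0<a<\theta<a'<1$ and let $\eta=\frac12\min(a-g(a),\,g(a')-a')>0$. Choose $M>0$ with
$$\mathbb P(Z_M\le0)<\eta,\qquad \mathbb P(Z_{-M}\ge0)<\eta.$$

**Approximate fronts.** For $0<\varepsilon<\eta$ and $u\in\mathcal M_\theta$, set
$$F_cu=(1-\varepsilon)Q_cu+\varepsilon h.$$
This function is strictly decreasing, and $F_cu(-\infty)>\theta>F_cu(+\infty)$. So it crosses $\theta$ at exactly one point $s=s(c,u)$.

The point $s$ depends continuously on $(c,u)$. Indeed, at continuity points $x<s<x'$ of $F_cu$, the inequalities $F_cu(x)>\theta>F_cu(x')$ persist under small changes of $(c,u)$.

Let $\Pi$ be the projection of $\mathbb R$ onto $[-M,M]$. By the Schauder–Tychonoff theorem, the continuous map
$$(c,u)\longmapsto\big(\Pi(c+s),\ (F_cu)(\cdot+s)\big)$$
has a fixed point $(c,u)$ in $[-M,M]\times\mathcal M_\theta$.

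The limit $l=u(+\infty)\le\theta$ satisfies $l=(1-\varepsilon)g(l)\le(1-\varepsilon)l$, so $l=0$. The limit $l'=u(-\infty)\ge\theta$ satisfies $l'\ge(1-\varepsilon)l'+\varepsilon$, so $l'=1$. Hence $u$ crosses both $a$ and $a'$.

If $s>0$, then $c=M$ and $u\le F_Mu\le Q_Mu+\varepsilon$. This contradicts Lemma 5(i) at level $a$. If $s<0$, then $c=-M$ and $u\ge Q_{-M}u-\varepsilon$. This contradicts Lemma 5(ii) at level $a'$.

Thus $s=0$, and we have found $(c_\varepsilon,u_\varepsilon)$ with
$$|c_\varepsilon|\le M,\qquad |u_\varepsilon-Q_{c_\varepsilon}u_\varepsilon|\le\varepsilon,\qquad u_\varepsilon(-\infty)=1,\quad u_\varepsilon(+\infty)=0.$$

**Passage to the limit.** Take one translate of $u_\varepsilon$ in $\mathcal M_a$ and another in $\mathcal M_{a'}$. Along a sequence $\varepsilon\to0$, the speeds converge to some $c$, and the translates converge to $v\in\mathcal M_a$ and $w\in\mathcal M_{a'}$. Both solve (2) with this same $c$. Therefore
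$$v(+\infty)=0,\quad v(-\infty)\in\{\theta,1\},\qquad w(-\infty)=1,\quad w(+\infty)\in\{0,\theta\}.$$

Suppose that neither is a front. Then $v\le\theta\le w$, so $v\le K_cv$ and $w\ge K_cw$. Both functions are nonconstant. The walk cannot tend to both $-\infty$ and $+\infty$, so Lemma 6 forces $Z_c\equiv0$. A front exists in that case too. ∎

## 4. Proof of Theorem 1(b)–(e)

In this section $f$ is bistable or of ignition type.

**Lemma 7.** Let $(c,u)$ be a front with $c$ regular. Then $u$ is continuous and strictly decreasing, and the law of $Z_c$ has support $\mathbb R$.

*Proof.* We first show that $Z_c$ has no atoms. If $\sigma>0$ or $\mu$ is infinite, $X_t$ has no atoms for any $t>0$ [S, Theorem 27.4]. Otherwise $X_t+ct$ is a compound Poisson process plus a drift $\gamma t$ with $\gamma\ne0$. The atoms of the compound Poisson part lie in a countable set independent of $t$. So, for each $x$, we have $\mathbb P(X_t+ct=x)>0$ for only countably many $t$. In both cases $Z_c$ is atomless.

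Since $g(u)$ has only countably many discontinuities, $u=K_cg(u)$ is continuous.

If $Z_c>0$ a.s., then (2) at the largest point where $u=\theta$ gives $\theta<g(\theta)=\theta$, which is absurd. The smallest such point likewise excludes $Z_c<0$ a.s. Hence the support $\Sigma$ of $Z_c$ contains numbers of both signs.

The first and second points of the Poisson process have equivalent laws. So $S^c_1$ and $S^c_2$ have the same support, and $\Sigma+\Sigma\subset\Sigma$. A closed additive semigroup of $\mathbb R$ containing numbers of both signs is either $\mathbb R$ or a lattice. A lattice is excluded because $Z_c$ is atomless.

Finally, suppose that $u(x)=u(x+t)$ with $t>0$. By (2) and monotonicity, $u(x+Z_c)=u(x+t+Z_c)$ a.s. Then $u$ is $t$-periodic, which is impossible. ∎

This proves (c).

**Lemma 8.** Assume (U), and let $(c,u)$ be a front with $c$ regular. Let $v:\mathbb R\to[0,1]$ satisfy $v(-\infty)=1$ and $v(+\infty)=0$. Suppose that either

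(i) $v$ is upper semicontinuous, $c'\ge c$ and $v\le Q_{c'}v$; or

(ii) $v$ is lower semicontinuous, $c'\le c$ and $v\ge Q_{c'}v$.

Then $c'=c$ and $v$ is a translate of $u$.

*Proof.* We use only (U) and the conclusions of Lemma 7. These are preserved by the reflection $u\mapsto1-u(-\,\cdot)$, so it suffices to treat (i).

Write $u_s=u(\cdot-s)$. Then $Q_{c'}u_s\le u_s$, with strict inequality everywhere if $c'>c$. The sets
$$E_s=\{v\ge\delta\}\cap\{u_s\le1-\delta\}$$
are compact, decrease as $s$ increases, and are empty for large $s$.

*Claim: if $v\le u_s$ on $E_s$, then $v\le u_s$ on $\mathbb R$.*

Let $w=(v-u_s)^+$. Where $w>0$, the values $v$ and $u_s$ lie both in $[0,\delta]$ or both in $[1-\delta,1]$. By (U) and the monotonicity of $g$, we get $g(v)-g(u_s)\le w$ everywhere. Hence $w\le K_{c'}w$.

The function $w$ is upper semicontinuous and vanishes at $\pm\infty$. If $w\not\equiv0$, its maximum points form a nonempty compact set $\Gamma$, and $x+Z_{c'}\in\Gamma$ a.s. for each $x\in\Gamma$. Taking $x=\max\Gamma$ and $x=\min\Gamma$ gives $Z_{c'}\equiv0$. Then $Z_c=(c-c')\tau\le0$, contrary to Lemma 7. This proves the claim.

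Thus $v\le u_s$ for large $s$. The infimum $s_*$ of such $s$ is finite because $v\not\equiv0$, and $v\le u_{s_*}$.

Suppose that this inequality is strict everywhere. By compactness and semicontinuity, $v\le u_s$ on $E_{s_*-1}\supset E_s$ for $s$ slightly below $s_*$. The claim then contradicts the definition of $s_*$.

So $v(x_0)=u_{s_*}(x_0)$ for some $x_0$, and equality holds throughout
$$v(x_0)\le Q_{c'}v(x_0)\le Q_{c'}u_{s_*}(x_0)\le u_{s_*}(x_0).$$
The last equality gives $c'=c$. The middle one gives $v=u_{s_*}$ at $x_0+Z_c$ a.s., hence on a dense set. Upper semicontinuity then gives $v\ge u_{s_*}$ everywhere. ∎

**Proof of (b) and (d).** A monotone solution has a left-continuous version, which is upper semicontinuous, and a right-continuous version, which is lower semicontinuous. Both solve (2) everywhere, as does any continuous solution. So Lemma 8 applies whatever the speed of that solution, and gives the uniqueness in (d). Of two distinct speeds at least one is regular, which gives (b).

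Now let $(\tilde c,\tilde u)$ be a front for $\tilde f\le f$, and take $\lambda$ larger than both Lipschitz constants. Then $\tilde u\le Q_{\tilde c}\tilde u$. If $\tilde c\ge c$, Lemma 8 gives $\tilde c=c$ and $\tilde u=u_s$ for some $s$. Hence $\tilde f(u)=f(u)$, that is, $\tilde f\equiv f$. The case $\tilde f\ge f$ uses Lemma 8(ii). ∎

**Proof of (e).** Let $u_\varepsilon=\rho_\varepsilon*u$, where $\rho_\varepsilon$ is a nonnegative mollifier. For every $z$,
$$\int u_\varepsilon'\,\Delta_zu_\varepsilon\,dx=\int\big(u_\varepsilon(x+z)u_\varepsilon(x)-u_\varepsilon(x)^2\big)'\,dx=0.$$
By symmetry, $Lu_\varepsilon=\frac{\sigma^2}2u_\varepsilon''+\frac12\int\Delta_zu_\varepsilon\,d\mu(z)$. Fubini's theorem gives $\int u_\varepsilon'Lu_\varepsilon=0$. Since $u$ is uniformly continuous, $\rho_\varepsilon*f(u)-f(u_\varepsilon)\to0$ uniformly. Therefore
$$c\,\|u_\varepsilon'\|_2^2=-\int(\rho_\varepsilon*f(u))\,u_\varepsilon'\ \longrightarrow\ \int_0^1f.$$
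Also $\|u_\varepsilon'\|_2\ge u_\varepsilon(0)-u_\varepsilon(1)\to u(0)-u(1)>0$. So $c$ and $\int_0^1f$ have the same sign. ∎

## 5. Proof of Theorem 2

For symmetric $L$, the symbol $\psi(\xi)=-\frac{\sigma^2}2\xi^2+\int(\cos z\xi-1)\,d\mu$ is real and nonpositive.

**(a)** In each case $-Z_c$ has a density $k$. In the first two cases, $X_t$ has a density for every $t>0$, by convolution with a Gaussian or by [S, Theorem 27.7]. In the third case, the characteristic function $\lambda/(\lambda-\psi(\xi)-ic\xi)$ of $Z_c$ lies in $L^2$.

Write $k=k_1+k_2$ with $k_1\in C_c^\infty$ and $\|k_2\|_1\le\frac14$. Since $u=k*g(u)$, the difference quotients $D_tu$ satisfy
$$\|D_tu\|_\infty\le\|k_1'\|_1+\tfrac12\|D_tu\|_\infty.$$
So $u$ is Lipschitz, and $u'=k*(g(u))'$ is bounded and continuous.

If $f\in C^{1,1}$, the same splitting in $u'=k*(g'(u)u')$ gives $\|D_tu'\|_\infty\le C+\frac12\|D_tu'\|_\infty$. Then $u''=k*(g'(u)u')'$ is bounded and continuous.

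**(b)** The semigroup $P_t$ of $X$ is self-adjoint on $L^2$ and contractive on every $L^p$. For such a semigroup, Lamberton's theorem [La] states that $w(t)=\int_0^tP_{t-s}F(s)\,ds$ satisfies
$$\|\partial_tw\|_{L^p((0,1)\times\mathbb R)}\le C_p\|F\|_{L^p((0,1)\times\mathbb R)},\qquad1<p<\infty.$$

By (a) and monotonicity, $u'$ and $(f(u))'$ lie in $L^1\cap L^\infty$. Their mollifications $v$ and $q$ satisfy $Lv+cv'+q=0$. Hence $w(t,x)=t\,v(x-ct)$ solves
$$\partial_tw-Lw=v(x-ct)+t\,q(x-ct),\qquad w(0)=0.$$
Since $\partial_tw=v(x-ct)-ct\,v'(x-ct)$, we get $|c|\,\|v'\|_p\le C\|u'\|_p$, uniformly in the mollification. Thus $u'\in W^{1,p}$.

For the principal value, let $0<r<s\le1$ and $\psi_{r,s}(\xi)=\int_{r\le|z|<s}(\cos z\xi-1)\,d\mu$. The continuous integrable function $\int_{r\le|z|<s}[u(\cdot+z)-u]\,d\mu$ has Fourier transform $\psi_{r,s}\widehat{u'}/(i\xi)$. We have
$$|\psi_{r,s}|\le\min(C\xi^2,|\psi|),\qquad |\psi\,\widehat{u'}|\le|(\psi+ic\xi)\widehat{u'}|=|\widehat{(f(u))'}|\in L^2.$$
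By dominated convergence, these Fourier transforms tend to $0$ in $L^1$ as $r,s\to0$. So the principal value converges uniformly to a continuous function, and (TW) holds everywhere.

**(c)** Let $N_k=4^{k^2}$ and $\varepsilon_k=1/N_k$. The Riesz product
$$\omega=\prod_{n\ge0}\big(1+\tfrac12\cos2\pi N_nx\big)\,dx$$
is a $1$-periodic, atomless, singular measure with mass $1$ per period [Z, V.7]. Let $\chi$ be a primitive of $\omega$ and set $u=h\circ\chi$. Then $u$ is continuous, decreases from $1$ to $0$, and has $u'=0$ a.e.

Since $\chi(x+1)=\chi(x)+1$, a direct computation gives
$$\Delta_1u=-f_0(u),\qquad f_0(s)=\frac{(e-1)^2\,s(1-s)(2s-1)}{(s+e(1-s))\,(es+1-s)}.\tag{3}$$
The function $f_0$ is bistable, with three simple zeros.

For $k\ge1$, write $\omega=p_k\omega_k$, where $p_k$ is the product of the factors with $n<k$. The measure $\omega_k$ is $\varepsilon_k$-periodic with mass $\varepsilon_k$ per period. Therefore
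$$|\chi(x\pm\varepsilon_k)-\chi(x)|\le(3/2)^k\varepsilon_k\le2^{-k},\qquad \varepsilon_k\|(\log p_k)'\|_\infty\le CN_{k-1}/N_k\le C2^{-k}.$$
The measure $\nu=-du$ equals $\ell(\chi)\,p_k\,\omega_k$. Its translates by $\pm\varepsilon_k$ thus have density $1+O(2^{-k})$ with respect to $\nu$.

It follows that $R=\sum_{k\ge1}\Delta_{\varepsilon_k}u$ converges uniformly, vanishes at $\pm\infty$, and satisfies $|R(x)-R(x')|\le C|u(x)-u(x')|$. Hence $R=f_1(u)$ for a Lipschitz function $f_1$ with $f_1(0)=f_1(1)=0$. Set
$$\mu=\delta_1+\delta_{-1}+\eta\sum_{k\ge1}(\delta_{\varepsilon_k}+\delta_{-\varepsilon_k}),\qquad f=f_0-\eta f_1.$$
Then $\mathcal D_\mu u+f(u)=0$. Since the zeros of $f_0$ are simple, $f$ is bistable and satisfies (U) for small $\eta>0$. The measure $\mu$ is infinite, so the front is unique by Theorem 1(d). ∎

*Remark.* Identity (3) holds for $u=h\circ\chi$ with any nondecreasing $\chi$ such that $\chi(x+1)=\chi(x)+1$. So continuity and uniqueness of the profile can both fail at an exceptional speed.

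## 6. Proof of Theorem 3

Parts (b)–(e) were proved in Section 4. Let $I=\{c:S_n^c\to+\infty\text{ a.s.}\}$.

**Lemma 9.** If $J=\infty$, then $I$ is empty. If $J<\infty$, then $I=(c_0,\infty)$ for some $c_0\in[-\infty,\infty)$.

*Proof.* If $\int_{|z|>1}|z|\,d\mu<\infty$, then $J<\infty$ and $\mathbb EZ_c=(\mathbb EX_1+c)/\lambda$. So $I=(-\mathbb EX_1,\infty)$.

Otherwise, apply the Kesten–Erickson strong law [E] to the jumps of size greater than $1$. The rest of $X$ obeys the ordinary strong law. The result is that, almost surely,
$$X_t/t\to+\infty\ \text{ if }J<\infty,\qquad \liminf_{t\to\infty}X_t/t=-\infty\ \text{ if }J=\infty.\tag{4}$$
In the first case $I=\mathbb R$.

In the second case, $X_t+ct$ passes below every level $-R$. Its increment from that passage time to the next Poisson point is a copy of $Z_c$. Thus $\mathbb P(\inf_nS_n^c\le-R/2)\ge\mathbb P(Z_c\le R/2)$, which tends to $1$ as $R\to\infty$. So $c\notin I$. ∎

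For even $\mu$, the first alternative in (4) is impossible. In that case $J<\infty$ is therefore equivalent to $\int_{|z|>1}|z|\,d\mu<\infty$.

**Necessity.** Since $f\ge0$, a front satisfies $u\ge K_cu$. By Lemma 6, either $c\in I$, or $Z_c\equiv0$ and $c+1\in I$. Hence $J<\infty$. This argument applies to monostable $f$ as well.

**Sufficiency.** Assume $J<\infty$. The functions $f_n(s)=f(s)-\frac1ns(\theta-s)^+$ are bistable. Choose one $\lambda$ for all of them and put $g_n(s)=s+f_n(s)/\lambda$. By Theorem 1(a), they have fronts $(c_n,u_n)$ with $u_n\in\mathcal M_\theta$.

For $d\in I$, let
$$\pi_d(x)=\mathbb P\big(x+S_k^d<0\text{ for some }k\ge1\big).$$
Then $\pi_d(+\infty)=0$. Also $\pi_d(-1)\to0$ as $d\to\infty$. Indeed, $S_k^{d+r}\ge\inf_jS_j^d+r\tau_1$ for $k\ge1$ and $r>0$, where $\tau_1$ is the first Poisson point.

We claim that
$$d\in I\ \text{ and }\ c_n\ge d\quad\Longrightarrow\quad u_n\le\pi_d.\tag{5}$$
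We have $u_n\le K_dg_n(u_n)$. Moreover $g_n(u_n)\le u_n$ on $[0,\infty)$, and $g_n(u_n)\le1$ elsewhere. Iterating gives $u_n(x)\le\pi_d(x)+\mathbb E\,u_n(x+S_k^d)$. The last term tends to $0$ as $k\to\infty$, which proves (5).

Since $u_n(-1)\ge\theta$, (5) bounds $c_n$ from above. Lemma 5(ii), at a fixed level $a'\in(\theta,1)$, bounds $c_n$ from below. Along a subsequence, $c_n\to c$, $u_n\to u\in\mathcal M_\theta$, and suitable translates of $u_n$ converge to some $w\in\mathcal M_{a'}$. Both $u$ and $w$ solve (2) for $f$.

We may assume $Z_c\not\equiv0$, since otherwise a front exists. The function $w$ is nonconstant because $f(a')\ne0$, and $w\ge K_cw$. So $c\in I$ by Lemma 6.

As $I$ is open, we can choose $d\in I$ with $d<c$. Then (5) gives $u\le\pi_d$ a.e., so $u(+\infty)=0$.

Finally, $u(-\infty)\in\{\theta,1\}$. If $u(-\infty)=\theta$, then $u=K_cu$. This gives $u(x)=\lim_k\mathbb E\,u(x+S_k^c)=0$ for every $x$, a contradiction. Hence $(c,u)$ is a front. ∎

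## 7. Proof of Theorem 4

**Lemma 10.** Let $f$ be monostable. Suppose that $w\in\mathcal M$ satisfies $w(-\infty)=1$, $w(+\infty)=0$ and $w\ge Q_cw$. Then there is a front with speed $c$.

*Proof.* Let $0<\varepsilon<1$ and iterate $v\mapsto\max(\varepsilon w,Q_cv)$, starting from $w$. The iterates decrease and converge in $\mathcal M$ to a fixed point $u_\varepsilon\le w$.

Its limit $l$ at $-\infty$ satisfies $l\ge\max(\varepsilon,g(l))$, so $l=1$. Also $u_\varepsilon(+\infty)=0$ and $|u_\varepsilon-Q_cu_\varepsilon|\le\varepsilon$.

Translate $u_\varepsilon$ into $\mathcal M_{1/2}$ and let $\varepsilon\to0$ along a subsequence. The limit solves (2) and crosses $\frac12$. It is a front, because $0$ and $1$ are the only zeros of $f$. ∎

### Part (a)

By Lemma 10, any number larger than a front speed is a front speed. The set of speeds is closed by compactness of $\mathcal M_{1/2}$. It is bounded below by Lemma 5(ii). ∎

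### Part (b)

We construct a supersolution as the tail of a random sum.

**Step 1: a log-convex weight.** Let $r(s)=\sup_{0<t\le s}f(t)/t$. This function is positive, continuous, nondecreasing and bounded on $(0,1]$. We have $f(s)\le s\,r(s)$, and (H) gives $s\,r(s)\le Af(s)$ for $s\le\frac12$.

For small $\varepsilon>0$, define $\phi$ by
$$\phi'=-\varepsilon\phi\,r(\phi)\ \text{ on }(0,\infty),\qquad \phi=1\ \text{ on }(-\infty,0].$$
On $[0,\infty)$, the function $\Phi=-\log\phi$ is increasing, concave and unbounded, with $\Phi(0)=0$. Separation of variables gives $y(\varepsilon Ax)\le\phi(x)$ for $x\ge0$.

For $t>0$, let
$$n(t)=\mu\big((-\infty,-\max(t,1))\big)+\mathbf 1_{t\le1}.$$
By (C), $m=\int_0^\infty n$ is finite. Let $Y>0$ have density $n/m$, so that $\mathbb P(Y>x)=T(x)/m$ for $x\ge1$. Let $\Lambda$ have density $\ell$, so that $\mathbb P(\Lambda>x)=h(x)$.

By (C), we can fix $\varepsilon$ small and $B$ large so that, for $V\in\{Y,\Lambda\}$ and $x\ge0$,
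$$\phi(x)\ge e^{-x/2},\qquad \mathbb P(V>x)\le B\,\phi(2x).\tag{6}$$

**Step 2: a convolution bound.** With $D=1+2B$, we claim that
$$\mathbb E\,\phi(x-V)\le D\,\phi(x)\qquad\text{for }x\in\mathbb R,\ V\in\{Y,\Lambda\}.\tag{7}$$
This is clear for $x\le0$, so let $x>0$. The event $V>x/2$ contributes at most $B\phi(x)$.

For $0\le v\le x/2$, concavity gives
$$\Phi(x)-\Phi(x-v)\le\Phi(2v)-\Phi(v)\le\tfrac12\Phi(2v).$$
So the event $V\le x/2$ contributes at most $\phi(x)\,\mathbb E\,e^{\Phi(2V^+)/2}$. By (6), $\mathbb P(\Phi(2V^+)>t)\le Be^{-t}$ for $t\ge0$. The last expectation is therefore at most $1+B$, which proves (7).

**Step 3: the supersolution.** For small $\eta>0$, take the following independent variables:

- $\Lambda$, and copies $Y_1,Y_2,\dots$ of $Y$;
- $\zeta\ge0$ with $\mathbb P(\zeta>x)=\phi(x)$;
- $G'\in\{0,1\}$ with $\mathbb P(G'=1)=\eta$;
- $G$ with $\mathbb P(G=k)=(1-\eta)\eta^k$ for $k\ge0$.

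Set
$$W=\Lambda+G'\zeta+Y_1+\dots+Y_G,\qquad w(x)=\mathbb P(W>x),\qquad p=-w'.$$
Because of the summand $\Lambda$, the function $w$ is smooth with bounded derivatives, and $|p'|\le p$. Because $G$ is geometric, $n*p\le(m/\eta)\,p$.

Conditioning on $(G,G')$ and iterating (7) gives
$$w\le h+\Big(\eta D+\sum_{k\ge1}\eta^kD^{k+1}\Big)\phi.$$
Fix $\eta$ so that the bracket is at most $\frac12$. By (6), there is $x_1\ge1$ such that $w\le\phi$ on $[x_1,\infty)$.

*We have $f(w)\le Cp$.* For $x\ge x_1$, $f(w)\le\phi\,r(\phi)=-\phi'/\varepsilon$. The density $-\phi'$ of $\zeta$ is nonincreasing on $(0,\infty)$. So the event $\{G'=1,\ G=0,\ 0<\Lambda<1\}$ gives $-\phi'\le Cp$ on $[1,\infty)$.

For $x\le x_1$, we use $W\ge\Lambda$ and $p\ge(1-\eta)^2\ell$ to get
$$f(w)\le C(1-w)\le C(1-h)\le C'\ell\le C''p.$$

*We have $Lw\le Cp$.* The local terms and the jumps with $|z|\le1$ contribute at most $Cp$, by Taylor's formula and $|p'|\le p$. The jumps with $z>1$ contribute a nonpositive amount. The remaining jumps contribute
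$$\int_{z<-1}\int_0^{|z|}p(x-t)\,dt\,d\mu(z)\le(n*p)(x)\le\frac m\eta\,p(x).$$

Hence $Lw+cw'+f(w)\le0$ for large $c$. By (1), $w\ge Q_cw$, and Lemma 10 gives a front. ∎

### Part (c)

Let $(c,u)$ be a front with $u\in\mathcal M_{1/2}$. By Section 6, $J<\infty$. Under either hypothesis of (c), this gives $\int_{|z|>1}|z|\,d\mu<\infty$. So $Z=Z_c$ is integrable and $T(1)<\infty$.

The function $v=g(u)$ satisfies $u\le v\le2u$ and $v-K_cv=f(u)/\lambda$. For each $z$,
$$\int_x^\infty[v(t)-v(t+z)]\,dt=\int_0^zv(x+t)\,dt.$$
The integrand on the left has constant sign, and its integral has modulus at most $|z|$. Fubini's theorem therefore gives
$$\frac1\lambda\int_x^\infty f(u)+\mathbb E\int_{-Z^-}^0v(x+t)\,dt=\mathbb E\int_0^{Z^+}v(x+t)\,dt\le2\,\mathbb E[Z^+]\,u(x).$$
Since $v\ge\frac12$ on $(-\infty,0)$, there is $C_1>0$ such that, for $x\ge0$,
$$q(x):=\frac1{C_1}\Big(\int_x^\infty f(u)+\mathbb E(Z^--x)^+\Big)\le u(x)\le\tfrac12.$$
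By (H), $-C_1q'\ge f(u)\ge f(q)/A$ almost everywhere. Comparison with the equation for $y$ yields
$$\mathbb E(Z^--x)^+\le C_1q(x)\le C_1\,y\big(x/(AC_1)\big),\qquad x\ge0.\tag{8}$$

It remains to compare $Z$ with $\mu$. Write $X=X'+X''$, where $X''$ is the sum of the jumps below $-1$. Choose $R\ge1$ so that the event $\{\tau>1,\ X'_\tau+c\tau\le R\}$ has positive probability.

Independently of this event, $X''$ has a jump below $-x-R$ during $[0,1]$ with probability $1-\exp(-\mu((-\infty,-x-R)))$. The two events together imply $Z<-x$. So, for some $\kappa>0$,
$$\mathbb P(Z<-x)\ge\kappa\,\mu((-\infty,-x-R)),\qquad x\ge0.$$

Integrating and using (8) gives $\kappa\,T(x+R)\le C_1\,y(x/(AC_1))$. This proves (C) for $x\ge2R$. For $1\le x\le2R$, condition (C) holds after enlarging the constant, because $T(1)<\infty$ and $y>0$. ∎
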